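\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{On the Capacity Region of the Two-user Interference Channel with Any Number of Partially Cognitive Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sources communicate with two destinations through $L$ transmitting nodes that share a Gaussian channel. Each source reaches each node over a backhaul link of arbitrary capacity, so a node may know all, part or none of each message. The model contains the interference channel, the cognitive interference channel, the broadcast channel and the Interference Channel with a Cognitive Relay (ICCR).
For every $L$, all link strengths and all backhaul capacities, the capacity region is approximated by an explicit linear program with $O(L^2)$ variables. The outer bound holds for all channel gains. The inner bound holds outside a fraction $\mu$ of the gains, and the gap is $O(L^3\log 2L+\log(1/\mu))$ bits, whatever the SNRs and the backhaul capacities. The scheme aligns the symbols of many nodes at the unintended destination, where one backhaul bit can neutralize one bit from each of them.
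The exceptional gains cannot be avoided. For a well-conditioned channel with three nodes, the high-SNR capacity is shown to determine the Katz--Tao sum-difference exponent from the Kakeya problem, and to fall strictly below the linear program.
\end{abstract}

\section{Introduction}

A small cell can help to manage the interference between two macro cells if it knows what they transmit. The Interference Channel with a Cognitive Relay (ICCR), studied by Dytso, Rini, Devroye and Tuninetti \cite{DRDT}, idealizes this situation in two ways: there is one small cell, and it knows both messages in full. A deployed network has many small cells, and each learns only what its backhaul can carry. One then wants to know what to tell each cell, and what rates result.

This paper answers that question for any number of cells, with arbitrary link strengths and arbitrary backhaul capacities. Several rate-limited relays bring in a new effect. If their signals lie on a common lattice at the unintended destination, their sum costs about as much to describe as any one of them. The capacity then depends on how entropy behaves under addition, and hence on the arithmetic of the channel gains.

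\paragraph*{Past Work}
With two transmitting nodes the problem is well understood. Capacity is known to within one bit for the Gaussian interference channel \cite{ETW} and its cognitive version \cite{RTD}. Wang and Tse \cite{WT} obtained a gap of 6.5 bits for two transmitters joined by rate-limited conferencing links. For in-band source cooperation, see \cite{PV,CTK}.

With three nodes, the published results are partial even for full cognition. The capacity of the ICCR is known under strong interference conditions \cite{RTDG}, and to within 3 bits when the cross links are absent \cite{RTD3}. The work \cite{DRDT} gives constant gaps in two further regimes of the symmetric channel. It leaves open the regime of moderately weak interference with a weak relay, where it conjectures that its outer bound is loose, and it does not characterize asymmetric channels.

With many nodes, a constant gap is known when a \emph{single} processor holds all the messages \cite{KRV,LKK}. The network is then a broadcast network and the cut-set bound is approximately tight. This fails for two separate sources, already in the interference channel.

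We use several known ideas. Signal levels and quantized converses come from \cite{ADT,BT}. Alignment of several transmitters at one receiver, analyzed level by level, is from \cite{BPT}. Neutralization with lattices appears in \cite{MDFT}, and sending combinations of lattice symbols over a backhaul in \cite{HC}. Separating symbols by generic gains is due to \cite{MOMK}. The notion of a constant gap outside an outage set, and the counting method behind it, are due to Niesen and Maddah-Ali \cite{NM}. Discrete inputs with interference treated as noise are studied in \cite{DTD}. Etkin and Ordentlich \cite{EO} used additive combinatorics to show that rational gains lose degrees of freedom in interference channels with three or more users.

\paragraph*{Contributions}
(1) We derive an outer bound for any number of partially cognitive relays, valid for all gains (Theorem~\ref{thm:outer}). Its main step is an entropy inequality that turns the redundancy in the codewords of an arbitrary code into an allocation of backhaul for neutralization.
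(2) We achieve this bound to within a constant gap outside an outage set of any prescribed measure (Theorem~\ref{thm:inner}), and with no outage set when the fine gains fade (Corollary~\ref{cor:fading}). The case $L=3$ includes the asymmetric ICCR and the regime left open in \cite{DRDT}.
(3) We show that the outage set is necessary, and that an approximation valid for all gains would determine a well-known constant of additive combinatorics (Theorem~\ref{thm:KT}).

All terminals have one antenna, and the gap is not optimized. In the special cases treated in \cite{ETW,RTD,WT}, those works give small gaps and need no outage set.

\paragraph*{Paper Organization}
Section~\ref{sec:model} defines the model. Section~\ref{sec:outer} describes the linear program and states the outer bound. Section~\ref{sec:inner} gives the matching scheme and two examples. Section~\ref{sec:KT} treats exceptional gains, and Section~\ref{sec:concl} concludes. The Appendix proves the outer bound and a counting lemma.

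\paragraph*{Notation}
Logarithms are in base 2, $[x]^+:=\max\{x,0\}$, and $[a:b]$ denotes the integers from $a$ to $b$. The set of Gaussian integers is $\mathbb{G}$. The floor of a complex vector is taken in every real coordinate. We put $\lambda:=\log 2L$. All constants implied by $O(\cdot)$ are absolute. When $i$ denotes one user, $j$ denotes the other.

\section{Channel Models}
\label{sec:model}

\subsection{The Gaussian Channel with Partially Cognitive Relays}

There are $L$ transmitting nodes, and the destinations observe
\begin{align}
Y_i=\sum_{k=1}^{L}h_{ik}X_k+Z_i,\qquad i\in[1:2].
\label{eq:channel}
\end{align}
The noises are proper complex Gaussian with unit variance, independent over time. The gains $h_{ik}\in\mathbb{C}$ are fixed and known to all.

In a code of length $N$, source $i$ has a message $W_i$ uniform on $[1:2^{NR_i}]$, and the two messages are independent. Before transmission, source $i$ sends node $k$ an index $M_{ik}(W_i)\in[1:2^{NC_{ik}}]$, where $C_{ik}\in[0,\infty]$. Node $k$ transmits an arbitrary function $X_k^N(M_{1k},M_{2k})$ of average power at most one. Destination $i$ decodes $W_i$ from $Y_i^N$. The capacity region $\mathcal{C}$ is the closure of the set of rate pairs achievable with vanishing average error probability.

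A source with its own antenna is a node $k$ with $C_{ik}=\infty$ and $C_{jk}=0$. Two such nodes form the interference channel. Adding a node with $C_{1k}=C_{2k}=\infty$ gives the ICCR. Taking every $C_{ik}=\infty$ gives the broadcast channel with $L$ antennas. Taking $L=2$ and $C_{11}=C_{22}=\infty$ gives transmitters with one round of conferencing, which includes the cognitive interference channel.

\subsection{Coarse and Fine Gains}

As in \cite{NM}, write
\begin{align}
h_{ik}=2^{n_{ik}/2}g_{ik},\qquad n_{ik}\in2\mathbb{Z}\cup\{-\infty\},\qquad 1\le|g_{ik}|<2 .
\end{align}
Every complex number has this form. The \emph{coarse gains} $n_{ik}$ give the link strengths in bits, and the $g_{ik}$ are the \emph{fine gains}. Probabilities of sets of fine gains refer to independent $g_{ik}$, each uniform on the annulus $1\le|g|<2$, whose area is $3\pi$.

We use two standard consequences of the Gaussian maximum entropy bound \cite{EK}. For a random vector $U\in\mathbb{C}^N$, let $\|U\|^2:=\frac1N\sum_t\mathbb{E}|U_t|^2$. If $U$ takes values in $\mathbb{G}^N$, then
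\begin{align}
H(U)\le N\log\big(\pi\mathrm{e}(1+\|U\|^2)\big).
\label{eq:F1}
\end{align}
If $U$ is a function of the messages, then
\begin{align}
I(W_1,W_2;Y_i^N|U)\le N\log\big(1+\|Y_i^N-Z_i^N-U\|^2\big).
\label{eq:F2}
\end{align}

\section{Outer Bounds}
\label{sec:outer}

\subsection{A Polytope of Rates}

The following objects are defined separately for each user $i$. We attach a superscript $i$ only when both users appear. Put
\begin{align}
p_k:=[n_{jk}]^+,\qquad \theta_k:=[n_{ik}]^+-p_k .
\end{align}
Node $k$ reaches up to level $p_k$ at the unintended destination, and $\theta_k$ is the advantage of the intended destination. Number the nodes so that
\[
\theta_1\ge\theta_2\ge\dots\ge\theta_L,
\]
breaking ties arbitrarily. Each user has its own numbering.

Let $0=y_0<y_1<\dots<y_M$ be the distinct numbers among $0,p_1,\dots,p_L$. For $m\ge1$, \emph{band} $m$ is the interval of levels $[y_{m-1},y_m]$ at the unintended destination. Band $0$ consists of the levels below its noise floor. A \emph{cell} is a pair $(k,m)\in[1:L]\times[0:M]$, and its \emph{height} is
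\[
z_{km}:=y_m+\theta_k .
\]
This is the level at which the top of band $m$, sent by node $k$, reaches the intended destination. The cell is \emph{void} if $y_m>p_k$.

Each user has non-negative variables $a_{km}$, $e_{km}$ and $v_m$, where $m\ge1$ for the last two. Both $a_{km}$ and $e_{km}$ vanish on void cells, and we set $e_{k0}=0$. Here $a_{km}$ is the rate of new data sent by node $k$ in band $m$, $e_{km}$ is the rate it spends on neutralization in that band, and $v_m$ is the rate of the interference left there. Let $\mathcal{Q}$ be the set of choices that satisfy, for both users,
\begin{subequations}
\label{eq:Q}
\begin{align}
a_{km}&\le v_m+\sum_{l>k}e_{lm}, && k\in[1:L],\ m\in[1:M], \label{eq:align}\\
v_m+\sum_{l}e_{lm}&\le y_m-y_{m-1}, && m\in[1:M], \label{eq:width}\\
\sum_{(k,m):\,z^i_{km}\le z}a^i_{km}+\sum_{m\ge1:\,y^j_m\le z}v^j_m&\le z, && z\ge0. \label{eq:rx}
\end{align}
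\end{subequations}
It suffices to impose \eqref{eq:rx} at $z=0$ and at the points where its left side can jump. Thus $\mathcal{Q}$ is a bounded polytope with $O(L^2)$ variables and constraints. Let $\mathcal{P}$ be the set of pairs $(R_1,R_2)$ for which some point of $\mathcal{Q}$ satisfies
\begin{align}
R_i=\sum_{k,m}a^i_{km},\qquad
\sum_m\big(a^i_{km}+e^i_{km}\big)\le C_{ik}\qquad\text{for all }i,k .
\label{eq:P}
\end{align}
The polygon $\mathcal{P}$ depends only on the coarse gains and the backhaul capacities. It is closed under decreasing either rate.

\subsection{An Outer Bound for All Gains}

\begin{thm}
\label{thm:outer}
There is $G_{\rm out}=O(L^2\log 2L)$ such that, for all gains and all backhaul capacities,
\[
(R_1,R_2)\in\mathcal{C}\ \Longrightarrow\ \big([R_1-G_{\rm out}]^+,[R_2-G_{\rm out}]^+\big)\in\mathcal{P}.
\]
\end{thm}

The proof is in Appendix~\ref{app:outer}. It defines the variables of user $i$ as entropies conditioned on $W_j$. Under this conditioning a codeword depends on one backhaul index only, however the node combines its two indices. The two users then interact only through \eqref{eq:rx}.

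The difficult constraint is \eqref{eq:align}. Its left side is not summed over $k$, so the same unit of neutralization serves every earlier node. The entropies of an arbitrary code need not satisfy it band by band, because a node may reuse its data at several levels. We prove a family of inequalities that involve many bands at once, and obtain the $e_{lm}$ from them by the max-flow min-cut theorem.

\section{Approximate Capacity}
\label{sec:inner}

\subsection{Capacity to Within a Constant Gap}

\begin{thm}
\label{thm:inner}
Fix $L$, the coarse gains and $\mu\in(0,1)$. There are a set $\mathcal{B}$ of fine gains of probability at most $\mu$, and $G_{\rm in}=O(L^3\log 2L+\log(1/\mu))$, with the following property. For all fine gains outside $\mathcal{B}$ and all backhaul capacities,
\[
(R_1,R_2)\in\mathcal{P}\ \Longrightarrow\ \big([R_1-G_{\rm in}]^+,[R_2-G_{\rm in}]^+\big)\in\mathcal{C}.
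\]
Hence, outside $\mathcal{B}$, the capacity region is determined to within $G_{\rm in}+G_{\rm out}$ bits per user.
\end{thm}

\begin{IEEEproof}
We build a scheme for a given point of $\mathcal{Q}$, and then time-share among the vertices. For user $i$, define
\begin{align}
\hat h_k:=\begin{cases}h_{jk},&p_k>0,\\ 1,&p_k=0,\end{cases}
\qquad
\vartheta_k:=\frac{h_{ik}}{\hat h_k},
\qquad\text{so that}\quad |\vartheta_k|\le 2\cdot2^{\theta_k/2}.
\label{eq:theta}
\end{align}

\paragraph{Allocation of levels}
In band $m\ge1$, lay down consecutive intervals of lengths $v_m,e_{Lm},e_{L-1,m},\dots,e_{1m}$, starting from the top. They fit by \eqref{eq:width}. The first interval is called \emph{open}, and the one of length $e_{lm}$ is \emph{owned} by node $l$. Node $k$ \emph{claims} the top $a_{km}$ levels of the band. By \eqref{eq:align}, each level it claims is open or is owned by a node $l>k$.

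Cut these intervals at the endpoints of all claims. This gives at most $2L+1$ \emph{blocks} per band, each with a fixed set of claimants and at most one owner. In band $0$, node $k$ claims a block $[-a_{k0},0]$ of its own, which is neither open nor owned.

\paragraph{Signals}
For a block $B=[b,b+w]$ let $q_B:=\lceil 2^{w/2}/(8L)\rceil$. Each claimant $k$ is given an independent symbol $u_{kB}\in\mathbb{G}$, whose real and imaginary parts are independent and uniform on $[0:q_B-1]$. Its entropy is at least $w-2\log 8L$. Let $\sigma_B:=\sum_k u_{kB}$. Blocks with $q_B=1$ carry nothing and are discarded, so the remaining blocks have $2^{w/2}>8$. Each of $u_{kB}$ and $\sigma_B$ takes at most $2^w$ values. These values, and the differences between two of them, have modulus at most $2^{w/2}/5$.

Consider non-overlapping blocks and numbers $x_B\in\mathbb{G}$ with $|x_B|\le2^{w/2}/5$. Since $\frac15(1+\frac18+\frac1{64}+\cdots)<\frac14$,
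\begin{align}
\sum_{B\subseteq(-\infty,y]}2^{b/2}|x_B|\le\tfrac14\,2^{y/2}\quad\text{for all }y,
\qquad
\Big|\sum_B2^{b/2}x_B\Big|\ge\tfrac34\max_B2^{b/2}|x_B| .
\label{eq:digits}
\end{align}
The second inequality follows by applying the first below the highest block with $x_B\ne0$.

For user $i$, node $k$ forms
\begin{align}
S_k:=\sum_{B\text{ claimed by }k}2^{b/2}u_{kB}-\sum_{B\text{ owned by }k}2^{b/2}\sigma_B .
\end{align}
The node transmits the sum, over the two users, of $S_k/\hat h_k$. By \eqref{eq:digits}, $|S_k|\le2^{p_k/2}/4$, so $|X_k|\le1/2$. Source $i$ tells node $k$ the symbols it claims and the sums it owns. This takes at most $\sum_m(a_{km}+e_{km})$ bits per channel use.

\paragraph{Received signals}
At destination $j$, every owned block of user $i$ cancels exactly. The open blocks contribute $\sum_B2^{b/2}\sigma_B$, and band $0$ contributes a term of modulus at most $L/2$. Therefore $|Y_i-Z_i-T|\le L/2$, where
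\begin{align}
T:=\sum_k\vartheta_kS_k+\sum_{B\text{ open for user }j}2^{b/2}\sigma_B ,
\label{eq:T}
\end{align}
and the first sum refers to user $i$.

The \emph{streams} at destination $i$ are the symbols $u_{kB}$ of user $i$ and the sums $\sigma_B$ of the open blocks of user $j$. There are $O(L^3)$ of them, and $T$ is a linear function of the vector of streams. Let $\mathcal{D}$ be the set of differences of two possible stream vectors, and let
\[
\mathsf{N}:=\big|\{\Delta\in\mathcal{D}:|T(\Delta)|\le2\}\big| .
\]
The next lemma is proved in Appendix~\ref{app:count}. It is the only place where \eqref{eq:rx} and the randomness of the fine gains are used.

\begin{lem}
\label{lem:count}
There is an absolute constant $K$ such that, for every point of $\mathcal{Q}$, either destination and every $\mu\in(0,1)$,
\[
\mathbb{P}\big[\log\mathsf{N}>K\big(L^3+\log(1/\mu)\big)\big]\le\mu .
\]
\end{lem}

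\paragraph{Rates}
Let $u^i$ be the vector of all symbols of user $i$. The construction defines a memoryless interference channel with inputs $u^1$ and $u^2$. Random coding, with interference treated as noise, achieves the rates $I(u^i;Y_i)$ \cite{EK}.

Given $\lfloor T\rfloor$, at most $\mathsf{N}$ stream vectors are possible. Moreover, $H(\lfloor T\rfloor\,|\,Y_i)\le H(\lfloor T\rfloor-\lfloor Y_i\rfloor)=O(\lambda)$ by \eqref{eq:F1}. Hence
\begin{align}
I(u^i;Y_i)\ge H(u^i)-\log\mathsf{N}-O(\lambda)\ge\sum_{k,m}a^i_{km}-O(L^3\lambda)-\log\mathsf{N}.
\label{eq:rate}
\end{align}

The polytope $\mathcal{Q}$ has $\nu\le2^{O(L^2)}$ vertices, and it does not depend on the backhaul capacities. Apply Lemma~\ref{lem:count} with $\mu/(2\nu)$ to every vertex and both destinations, and let $\mathcal{B}$ be the union of the exceptional sets. Outside $\mathcal{B}$, each vertex scheme loses at most $G_{\rm in}$ bits per user in \eqref{eq:rate}. The rates and backhaul loads in \eqref{eq:P} are linear on $\mathcal{Q}$, so time sharing proves the claim.
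\end{IEEEproof}

\begin{rem}
Each node only adds two signals, one per user, and uses only its own two fine gains. Outside $\mathcal{B}$, joint processing of the two backhaul indices, for instance by dirty paper coding, is therefore worth at most a constant number of bits.
\end{rem}

\begin{rem}
Multiply all coarse gains and backhaul capacities by an integer $t$, and call the resulting capacity region $\mathcal{C}_t$. The polygon becomes $t\mathcal{P}$. Taking $\mu=t^{-2}$ and using the Borel--Cantelli lemma shows that $\mathcal{C}_t/t\to\mathcal{P}$ for almost all fine gains. Thus $\mathcal{P}$ is the generalized degrees of freedom region almost everywhere.
\end{rem}

\begin{cor}
\label{cor:fading}
Suppose that the fine gains are drawn afresh and independently at every channel use. Suppose also that the destinations know them, and that node $k$ knows the current $(h_{1k},h_{2k})$. Then the capacity region is within $O(L^3\log2L)$ bits per user of $\mathcal{P}$, with no outage set.
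\end{cor}
\begin{IEEEproof}
The backhaul indices above do not depend on the fine gains, so the scheme achieves the average of \eqref{eq:rate}. Integrating the tail bound of Lemma~\ref{lem:count} gives $\mathbb{E}\log\mathsf{N}=O(L^3)$. Appendix~\ref{app:outer} uses only $1\le|g_{ik}|<2$, and applies unchanged with every entropy conditioned on the whole fading sequence.
\end{IEEEproof}

\subsection{Examples}

\setcounter{paragraph}{0}
\paragraph{Links of equal strength}
Let every $n_{ik}$ equal $n>0$. Let $\Sigma_i$ be the sum of the numbers $\min\{C_{ik},n\}$ over $k$, and let $\Sigma_i'$ be the same sum with its largest term removed. Only band $1$ can carry data. Using \eqref{eq:align} for the node with the largest backhaul gives $R_i\le\min\{\Sigma_i,\Sigma_i'+v^i\}$. The constraints \eqref{eq:align}, \eqref{eq:width} and \eqref{eq:P} allow equality: spend $[\Sigma_i-\Sigma_i'-v^i]^+$ bits on neutralization, starting from the last node. Constraint \eqref{eq:rx} reads $R_i+v^j\le n$. Hence $\mathcal{P}$ is given by
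\begin{align}
R_i\le\min\{n,\Sigma_i\},\qquad R_1+R_2\le n+\min\{\Sigma_1',\Sigma_2'\}.
\end{align}
The price of neutralization is the backhaul of one node, however many nodes there are.

\paragraph{The open regime of the ICCR}
Consider the symmetric ICCR with direct, cross and relay links of strengths $n$, $\alpha n$ and $\beta n$, where $0<\beta<\alpha<1$. This is the interior of Regime VI of \cite{DRDT}. Put $r_i:=R_i/n$, $\tau:=1-\alpha+\beta$ and $\bar\tau:=\max\{\tau,\alpha\}$.

Let $w_in$ be the rate of source $i$ in the band $[\beta n,\alpha n]$, which the relay cannot reach. All other usable cells have height at most $\tau n$. So \eqref{eq:Q} gives
\[
r_i-w_i\le\tau,\qquad r_i-w_i+w_j\le\bar\tau,\qquad r_i+w_j\le1 .
\]
Eliminating $w_1,w_2\ge0$ yields
\begin{align}
r_i\le1,\qquad r_1+r_2\le\min\{1+\tau,\,2\bar\tau\},\qquad 2r_i+r_j\le1+\tau+\bar\tau .
\label{eq:iccr}
\end{align}
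Conversely, every pair satisfying \eqref{eq:iccr} lies in $\mathcal{P}/n$. To see this, take $w_i=\max\{0,\,r_i-\tau,\,r_1+r_2-\tau-\bar\tau\}$. Place $\min\{\beta,r_i-w_i\}n$ bits in the band $[0,\beta n]$, neutralized by the relay, and place the remainder in band $0$.

The bound $2\bar\tau$ replaces the bound $2\max\{1-\alpha,\alpha\}+2\beta$ of \cite{DRDT}. At $(\alpha,\beta)=(0.6,0.1)$, for example, the normalized sum capacity is $1.2$, while the outer bound of \cite{DRDT} allows $1.4$. That bound is therefore loose, as conjectured there.

\section{Exceptional Gains and the Sum-Difference Problem}
\label{sec:KT}

Let $\kappa$ be the least constant such that
\begin{align}
H(A-B)\le\kappa\max\{H(A),H(B),H(A+B)\}
\label{eq:SD}
\end{align}
for all finitely supported, possibly dependent, integer random variables $A$ and $B$. This is the entropy form \cite{Lemm,GR} of an exponent studied by Katz and Tao \cite{KT} in their work on the Kakeya problem. They proved $\kappa\le11/6$, and Lemm \cite{Lemm} proved $\kappa\ge1.77898$. To our knowledge its value is unknown.

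For even $n>0$, consider the channel with three nodes given by
\begin{align}
Y_1=2^{n/2}(X_1-X_2)+Z_1,\qquad Y_2=2^{n/2}(X_1+X_2+X_3)+Z_2 ,
\label{eq:KTchannel}
\end{align}
with $C_{11}=C_{12}=n/2$, $C_{23}=\infty$, and all other backhaul capacities zero. The gain vectors of nodes 1 and 2 are orthogonal. The polygon $\mathcal{P}$ contains $(n,n/2)$: nodes 1 and 2 each send $n/2$ bits in the same open interval, and node 3 sends $n/2$ bits in band $0$.

\begin{thm}
\label{thm:KT}
Over all sequences of achievable pairs for \eqref{eq:KTchannel} with $R_2/n\to1/2$, the supremum of $\limsup R_1/n$ equals $\kappa/2$. In particular, it lies between $0.889$ and $11/12$, whereas $\mathcal{P}$ allows $1$.
\end{thm}

\begin{IEEEproof}
\emph{Converse.} Let $A$, $B$ and $D$ be the floors of $2^{n/2}X_1^N$, $2^{n/2}X_2^N$ and $2^{n/2}X_3^N$. Divide all entropies by $N$. The backhaul constraints give $H(A),H(B)\le n/2$. Fano's inequality and \eqref{eq:F2} give $R_1\le H(A-B)+O(1)$. The pair $(A,B)$ is independent of $W_2$, and $D$ is a function of $W_2$. So \eqref{eq:F1} and \eqref{eq:F2} give
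\[
n+O(1)\ge H(A+B+D)=I(W_2;A+B+D)+H(A+B)\ge R_2-O(1)+H(A+B).
\]
Any finite subset of $\mathbb{G}^N$ is mapped injectively into $\mathbb{Z}$ by some homomorphism, so \eqref{eq:SD} applies to $(A,B)$. Hence $R_1\le\kappa\max\{n/2,\,n-R_2\}+O(1)$.

\emph{Achievability.} Fix a small $\epsilon>0$. Choose integer random variables $(A,B)$ with $H(A-B)\ge(\kappa-\epsilon)H_0$, where $H_0>0$ is the maximum in \eqref{eq:SD}. Let $p$ be a prime in $[2^{n/2-2},2^{n/2-1}]$, and let $r:=\lfloor(1-\epsilon)(\log p)/(2H_0)\rfloor$. Take $r$ independent copies $(A^r,B^r)$. For $\xi\in\mathbb{F}_p^r$, let $A'$ and $B'$ be the residues of $\xi\cdot A^r$ and $\xi\cdot B^r$ in $[0:p-1]$. Each of $A'$, $B'$ and $(A'+B')\bmod p$ has entropy at most $rH_0<n/4$.

Since $H(A-B)\le2H_0$, the typical set of $A^r-B^r$ has at most $p^{1-\epsilon+o(1)}$ elements. For large $p$ and uniform $\xi$, two of them have the same image with probability $1/p$. By Fano's inequality, some $\xi$ therefore gives $H(A'-B')\ge rH(A-B)-o(n)$.

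In each real dimension, send $2^{-n/2}(A',B',D)$ with $D$ independent and uniform on $[0:p-1]$. This meets the power constraints. Use i.i.d.\ random codebooks and treat interference as noise. By lossless source coding, the codewords of nodes 1 and 2 fit on their backhaul links except with vanishing probability. Each destination determines its noiseless integer output up to $O(1)$ bits. Counting both real dimensions, we achieve
\begin{align*}
R_1&\ge2H(A'-B')-O(1)\ge(1-\epsilon)(\kappa-\epsilon)\,n/2-o(n),\\
R_2&\ge2\big(\log p-H((A'+B')\bmod p)\big)-O(1)\ge n/2-O(1).
\end{align*}
Lower $R_2$ to $n/2-O(1)$ if necessary, and let $\epsilon\to0$.
\end{IEEEproof}

Theorem~\ref{thm:inner} therefore fails without the set $\mathcal{B}$. Moreover, any approximation of $\mathcal{C}$ to within $o(\log\mathsf{SNR})$ that holds for all gains, even for $L=3$, would give the value of $\kappa$.

\section{Conclusion}
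\label{sec:concl}

For two users and any number of partially cognitive relays, one linear program describes the capacity region to within a constant gap outside a small set of gains. It also tells each relay what to learn: some new symbols, and some sums of symbols that other relays send. On the excluded set the linear program remains an outer bound up to a constant, and finding the true high-SNR behavior there is at least as hard as the sum-difference problem. We have not treated terminals with several antennas, links between relays, or more than two users. The best dependence of the gap on $L$ is also open.

\appendix

\subsection{Proof of Theorem~\ref{thm:outer}}
\label{app:outer}

Fix an achievable pair and a code for it. Signals denote whole blocks of length $N$, and entropies are divided by $N$. We take $N$ so large that the Fano terms are at most one.

\emph{Quantization.}
For user $i$ put $S_k:=\hat h_kX_k$, with $\hat h_k$ as in \eqref{eq:theta}. Then $h_{ik}X_k=\vartheta_kS_k$ and $\|S_k\|\le2\cdot2^{p_k/2}$. Define $U_{k0}:=X_k$ and
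\[
U_{km}:=\big\lfloor2^{-y_{m-1}/2}S_k\big\rfloor\quad\text{for non-void cells with }m\ge1 .
\]
Set $U_{km}:=0$ for void cells and for $m=M+1$. Also define
\[
\bar Y_j:=\sum_{k:\,n_{jk}>0}h_{jk}X_k,\qquad V_m:=\big\lfloor2^{-y_{m-1}/2}\bar Y_j\big\rfloor,\quad m\in[1:M+1].
\]
The $y_m$ are even integers. Hence $U_{k,m+1}$ is a function of $U_{km}$, and $V_{m+1}$ is a function of $V_m$.

For every $k$ and every $m\in[0:M]$,
\begin{align}
\big\|S_k-2^{y_m/2}U_{k,m+1}\big\|\le2\cdot2^{y_m/2}.
\label{eq:round}
\end{align}
This bounds a rounding error if $p_k>y_m$, and follows from the power constraint otherwise. Consequently $\|V_m-\sum_kU_{km}\|\le2L+2$, and \eqref{eq:F1} gives
\begin{align}
H\Big(V_m-\sum_kU_{km}\Big)=O(\lambda),\qquad m\in[1:M+1].
\label{eq:sum}
\end{align}

Order the cells by decreasing height, breaking ties by increasing $k$. For distinct cells,
\begin{align}
k\le l\ \text{ and }\ m\ge m'\quad\Longrightarrow\quad(k,m)\text{ precedes }(l,m').
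\label{eq:order}
\end{align}
Define
\begin{align*}
a_{km}&:=H(U_{km}\,|\,\text{the variables of all preceding cells},\,W_j),\\
c_{km}&:=H(U_{km}|U_{k,m+1},W_j),\\
v_m&:=H(V_m|V_{m+1},W_j).
\end{align*}
By \eqref{eq:order}, $a_{km}\le c_{km}$. By \eqref{eq:round} and \eqref{eq:F1}, $c_{km}\le y_m-y_{m-1}+O(1)$ for $m\ge1$. The chain rule, Fano's inequality and the backhaul constraint give
\begin{align}
\sum_{k,m}a_{km}=H(X_1,\dots,X_L|W_j)\ge R_i-1,\qquad
\sum_mc_{km}=H(X_k|W_j)\le C_{ik}.
\label{eq:totals}
\end{align}
Call $E_k:=\sum_m(c_{km}-a_{km})$ the \emph{redundancy} of node $k$.

\begin{lem}
\label{lem:rx}
These numbers satisfy \eqref{eq:rx} with $z+O(\lambda)$ on the right side.
\end{lem}

\begin{IEEEproof}
Take $i=1$. All heights are even integers, so we may assume that $z$ is one too. Let $F:=\lfloor\bar Y_1\rfloor$ and $G:=\lfloor2^{-z/2}\bar Y_1\rfloor$. Given $G$, each entry of $F$ has $2^z$ possible values. Therefore
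\begin{align}
z\ge H(F|G)\ge H(W_1|G)-H(W_1|F)+H(F|G,W_1).
\label{eq:split}
\end{align}
We bound the three terms on the right.

First, $\|Y_1-Z_1-F\|\le2L+2$. So $H(W_1|F)=O(\lambda)$ by \eqref{eq:F2} and Fano's inequality.

Next, let $m^*$ be the largest index with $y^2_{m^*}\le z$. Then $F=V^2_1$, and $G$ is a function of $V^2_{m^*+1}$. Hence
\[
H(F|G,W_1)\ge H(V_1^2|V^2_{m^*+1},W_1)=\sum_{m=1}^{m^*}v^2_m .
\]

Finally, let $\mathcal{U}$ be the variables of the cells of user 1 with height greater than $z$. These cells form an initial segment of the order. If $z_{k0}>z$, then $\mathcal{U}$ contains $X_k$. Otherwise let $m$ be the largest index with $z_{km}\le z$. Then $U_{k,m+1}$ is in $\mathcal{U}$ or is zero. By \eqref{eq:round} and \eqref{eq:theta}, it determines $h_{1k}X_k$ up to an error of norm at most $4\cdot2^{z/2}$. Thus $H(G|\mathcal{U})=O(\lambda)$ by \eqref{eq:F1}, and
\[
H(W_1|G)\ge H(W_1|\mathcal{U},W_2)-O(\lambda)\ge\sum_{z^1_{km}\le z}a^1_{km}-O(\lambda).
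\]
Substituting the three bounds into \eqref{eq:split} proves the lemma.
\end{IEEEproof}

The next lemma concerns one user. For $m\ge1$ put
\[
d_{km}:=\max_{l\ge k}\,[a_{lm}-v_m]^+,\qquad d_{L+1,m}:=0 .
\]

\begin{lem}
\label{lem:stair}
Let $L+1\ge k_1\ge k_2\ge\dots\ge k_M\ge1$, and let $\mathcal{J}$ be the set of cells $(l,m)$ with $m\ge1$ and $l>k_m$. Then
\[
\sum_{m=1}^Md_{k_m,m}\le\sum_{(l,m)\in\mathcal{J}}(c_{lm}-a_{lm})+O(L\lambda).
\]
\end{lem}

\begin{IEEEproof}
All entropies are conditioned on $W_j$. We expand the joint entropy of all cells in a second order. For each $m$ with $k_m\le L$, move the cells $(l,m)$ with $l>k_m$ forward, so that they directly follow $(k_m,m)$. The group $\mathcal{G}_m:=\{(l,m):l\ge k_m\}$ is then contiguous. The new order has two properties.
\begin{enumerate}
\item[(i)] A cell outside $\mathcal{J}$ keeps all its old predecessors. Indeed, only cells of $\mathcal{J}$ move, and by \eqref{eq:order} they move forward.
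\item[(ii)] The group $\mathcal{G}_m$ is preceded by the other cells of band $m$ and by all cells of every band $m'>m$. Indeed, $k_{m'}\le k_m$, so by \eqref{eq:order} the cells $(l,m')$ with $l\le k_{m'}$ precede $(k_m,m)$. The rest of band $m'$ directly follows $(k_{m'},m')$.
\end{enumerate}

Let $t_{lm}:=c_{lm}$ on $\mathcal{J}$, and $t_{lm}:=a_{lm}$ elsewhere. By (i), a cell that belongs to no group contributes at most $t_{lm}$ to the new expansion. Let $\Pi_m$ denote the variables preceding $\mathcal{G}_m$. By (i) for $l=k_m$, and by (ii) for $l>k_m$,
\[
H(U_{lm}|\Pi_m)\le t_{lm},\qquad l\ge k_m .
\]
So $\mathcal{G}_m$ contributes at most $\sum_{l\ge k_m}t_{lm}$.

If $d_{k_m,m}>0$, this can be improved. Choose $s\ge k_m$ with $d_{k_m,m}=a_{sm}-v_m$. By \eqref{eq:sum}, $V_m$ and the other cells of band $m$ determine $U_{sm}$ up to entropy $O(\lambda)$. By \eqref{eq:sum} and (ii), $\Pi_m$ determines $V_{m+1}$ up to entropy $O(\lambda)$, so $H(V_m|\Pi_m)\le v_m+O(\lambda)$. Describing $V_m$ in place of $U_{sm}$ shows that the group contributes at most
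\[
\sum_{l\ge k_m}t_{lm}-t_{sm}+v_m+O(\lambda)\le\sum_{l\ge k_m}t_{lm}-d_{k_m,m}+O(\lambda),
\]
where we used $t_{sm}\ge a_{sm}$. The joint entropy equals $\sum a_{lm}$. Hence
\[
\sum_{l,m}a_{lm}\le\sum_{l,m}t_{lm}-\sum_md_{k_m,m}+O(L\lambda),
\]
which is the claim.
\end{IEEEproof}

\emph{Allocating the redundancy.}
Consider the following transportation problem for one user. Node $l$ has supply $E_l$. Each pair $(k,m)$ with $m\ge1$ has demand $d_{km}-d_{k+1,m}\ge0$. It may be served by node $l$ if $l>k$ and $p_l\ge y_m$.

Let $\mathcal{A}$ be any set of demand pairs. Let $k_m$ be the least $k$ such that $(k,m')\in\mathcal{A}$ for some $m'\le m$, or $L+1$ if there is none. This sequence is non-increasing, and the total demand of $\mathcal{A}$ is at most $\sum_md_{k_m,m}$. If $(l,m)\in\mathcal{J}$ is not void, then node $l$ may serve a pair of $\mathcal{A}$. Void cells have $c_{lm}=a_{lm}=0$. By Lemma~\ref{lem:stair}, the demand of $\mathcal{A}$ therefore exceeds the supply available to it by at most $O(L\lambda)$.

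By the max-flow min-cut theorem, some flow leaves only $O(L\lambda)$ of the total demand unserved. Let $e_{lm}$ be the amount it sends from node $l$ to the pairs of band $m$, and let $D_m$ be the demand left unserved in that band. Put $D_0:=0$. Then $e_{lm}=0$ on void cells, and $\sum_m(a_{lm}+e_{lm})\le C_{il}$ by \eqref{eq:totals}. The pairs $(k',m)$ with $k'\ge k$ have total demand $d_{km}$ and are served only by nodes $l>k$. Hence
\[
a_{km}-v_m\le d_{km}\le\sum_{l>k}e_{lm}+D_m,\qquad\sum_mD_m=O(L\lambda).
\]

\emph{Removing the error terms.}
Let $\delta=O(\lambda)$ exceed both the error term in Lemma~\ref{lem:rx} and the constant in the bound on $c_{km}$. For both users, replace $v_m$ by $[v_m-\delta]^+$ and $a_{km}$ by $[a_{km}-D_m-\delta]^+$. Then \eqref{eq:align} holds, and $a_{km}\le y_m-y_{m-1}$ for $m\ge1$. The left side of \eqref{eq:rx} has either become zero or dropped by at least $\delta$, so \eqref{eq:rx} holds too.

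If \eqref{eq:width} fails in band $m$, decrease $e_{1m},e_{2m},\dots,e_{Lm},v_m$, in this order, until it holds with equality. The right side of \eqref{eq:align} then either is unchanged or equals $y_m-y_{m-1}$, so \eqref{eq:align} still holds.

We have obtained a point of $\mathcal{Q}$ that meets the backhaul constraints. Each user has lost at most $1+L(L+1)\delta+L\sum_mD_m=O(L^2\lambda)$ bits. This proves Theorem~\ref{thm:outer}.

\subsection{Proof of Lemma~\ref{lem:count}}
\label{app:count}

Let $S=O(L^3)$ be the number of streams at destination $i$. We may assume $S\ge1$. Assign the interval $I_s:=B+\theta_k$ to a desired stream $s=(k,B)$, and the interval $I_s:=B$ to an interfering stream. Let $b_s$ be the lower end of $I_s$. Then
\[
T(\Delta)=\sum_s\gamma_s2^{b_s/2}\Delta_s .
\]
For an interfering stream, $\gamma_s=1$. For a desired stream, $\gamma_s=2^{-\theta_k/2}(\vartheta_k-\vartheta_l)$ if the block is owned by $l>k$, and $\gamma_s=2^{-\theta_k/2}\vartheta_k$ otherwise. Since $\theta_l\le\theta_k$, \eqref{eq:theta} gives $|\gamma_s|\le4$.

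By \eqref{eq:rx} at $z=0$, a node $k$ with a desired stream has $n_{ik}>0$. For such a node,
\begin{align}
2^{-\theta_k/2}\vartheta_k=g_{ik}/g',\qquad g'\in\{g_{jk},1\},
\label{eq:fine}
\end{align}
and no other $\vartheta_l$ depends on $g_{ik}$. Put $\eta:=\sqrt\mu/(2L)$, and let $\mathcal{E}$ be the event that $|\gamma_s|\ge\eta$ for all $s$. Only streams in owned blocks can violate this condition. For each pair $k<l$, a violation confines $g_{ik}$ to a disk of radius $2\eta$. Hence $\mathbb{P}[\mathcal{E}^c]\le\frac{L^2}{2}\cdot\frac{4\eta^2}{3}\le\mu/2$.

\emph{Step 1: levels in use.}
Let $f(z)$ be the sum of the lengths of the sets $I_s\cap(-\infty,z]$. We claim that
\begin{align}
f(z)\le z\qquad\text{for all }z\ge0 .
\label{eq:f}
\end{align}
The $I_s$ arise by cutting the intervals $[z^i_{km}-a^i_{km},z^i_{km}]$ and $[y^j_m-v^j_m,y^j_m]$ into pieces and discarding some of the pieces. Among these larger intervals, consider those that begin below $z$, and let $z'$ be their highest upper end. If there are none, or if $z'\le z$, then \eqref{eq:rx} at $z$ gives \eqref{eq:f}. Otherwise their total length is at most $z'$ by \eqref{eq:rx}, and a length of at least $z'-z$ lies above $z$. This proves \eqref{eq:f}. In particular, every $b_s\ge0$.

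For non-zero $\Delta\in\mathcal{D}$, put $A_s:=2^{b_s/2}|\Delta_s|$ and $A:=\max_sA_s\ge1$. Call $z:=\lceil2\log A\rceil$ the \emph{scale} of $\Delta$. Note that $2\log A_s\in I_s$ whenever $\Delta_s\ne0$. A disk of radius $\rho$ about the origin contains at most $9\max\{1,\rho^2\}$ Gaussian integers. So at most $9^S2^{f(z)}$ vectors have scale $z$.

\emph{Step 2: one difference.}
We show that a vector $\Delta$ of scale $z$ satisfies
\begin{align}
\mathbb{P}\big[|T(\Delta)|\le2\big]=O(S^22^{-z}).
\label{eq:ball}
\end{align}
This is trivial if $A<8$, so assume $A\ge8$.

Suppose first that every desired stream has $A_s<A/(8S)$. Then the maximum is attained by an interfering stream. By \eqref{eq:digits}, the second sum in \eqref{eq:T} has modulus at least $3A/4$, while the first has modulus less than $A/2$. So $|T(\Delta)|>2$ for all fine gains.

Otherwise some desired stream $s=(k,B)$ has $A_s\ge A/(8S)$. By \eqref{eq:digits}, $2^{\theta_k/2}|S_k(\Delta)|\ge3A_s/4$. In \eqref{eq:T}, only the factors $\vartheta_l$ depend on the fine gains. By \eqref{eq:fine}, with the other fine gains fixed, $T(\Delta)$ is an affine function of $g_{ik}$ whose slope has modulus at least $3A_s/8$. The event in \eqref{eq:ball} thus confines $g_{ik}$ to a disk of radius $O(S/A)$. This proves \eqref{eq:ball}.

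\emph{Step 3: summing over scales.}
Suppose that $\mathcal{E}$ holds and $|T(\Delta)|\le2$. Then $\eta A\le2+4SA'$, where $A'$ is the second largest of the $A_s$, or zero if $S=1$. Hence $A\le4/\eta$ or $A'\ge\eta A/(8S)$. Put $\omega:=2\log(8S/\eta)+2$. It follows that $z\le\omega$, or that two of the intervals $I_s$ meet $[z-\omega,z]$. Call such integers $z\ge0$ \emph{active}.

For at most $(2S+1)(\omega+1)$ integers $z$, the window $[z-\omega,z]$ contains $0$ or an endpoint of some $I_s$. For these we use $2^{f(z)-z}\le1$. Every other active $z$ lies in the interior of two intervals. Then $f$ has slope at least two from $z$ up to the next endpoint $z'$, so \eqref{eq:f} gives
\[
f(z)-z\le f(z')-2(z'-z)-z\le-(z'-z).
\]
Each of the at most $2S$ endpoints therefore contributes a geometric series with sum at most two. Altogether,
\[
\sum_{z\text{ active}}2^{f(z)-z}=O(S\omega).
\]

Combining the three steps gives $\mathbb{E}[\mathsf{N}\mathbf{1}_{\mathcal{E}}]\le1+O(9^SS^3\omega)$. By Markov's inequality and the bound on $\mathbb{P}[\mathcal{E}^c]$, we have $\mathsf{N}=O(9^SS^3\omega/\mu)$ except with probability $\mu$. The logarithm of this bound is $O(L^3+\log(1/\mu))$, which proves the lemma.

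\end{document}
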